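\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\T}{{\mathbb T}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Grothendieck's theorem for Denjoy domains]
{Bourgain's version of Grothendieck's theorem for Denjoy domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Denjoy domain $\Omega$, the dual of $H^{\infty}(\Omega)$ is shown to have cotype 2
and to satisfy Grothendieck's theorem, with constants independent of $\Omega$.
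\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be the disc algebra or $H^{\infty}(\D)$. J. Bourgain \cite{B} proved that $X^*$ has cotype 2 and
satisfies Grothendieck's theorem, that is,
\begin{equation}\label{GT}
\pi_1(u)\le C\|u\|
\end{equation}
for every operator $u:X^*\to\ell^2$. Here $\pi_p$ stands for the $p$-summing norm. Moreover (see \cite{B,K}),
\begin{equation}\label{M}
\pi_r(T)\le C\|T\|
\end{equation}
for every finite rank operator $T$ from $X$ to a space of cotype $q$, provided $r>q$ or $r=q=2$.

How much of the Banach space theory of the disc algebra survives on infinitely connected plane domains is an old
problem; see \cite{Pe,GK} for the background and \cite[Section 1]{S2} for the related isomorphism question.
The Dunford-Pettis and Pe\l czy\'nski properties are known for $R(K)$ on every planar compact set $K$ \cite{CT,S1}.
For (\ref{GT}) and (\ref{M}) much less is known. Their proofs \cite{B,K,P1}, as well as the abstract version due to
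S. Kislyakov and I. Zlotnikov \cite{KZ}, rest on multiplication by analytic cut-off functions built from harmonic conjugates.
On a multiply connected domain such functions are in general not single-valued.

The basic test class consists of the Denjoy domains $\Omega=\widehat{\mathbb C}\setminus E$, where $E$ is a closed proper subset of
a line or a circle. If $E$ is homogeneous, L. Carleson \cite{C} constructed a bounded projection of $H^{\infty}(\D)$
onto the copy of $H^{\infty}(\Omega)$ given by the universal covering map (see also \cite{JM}).
This transfers to $\Omega$ both the corona theorem and Bourgain's theorem, with constants depending on $E$.
J. Garnett and P. Jones \cite{GJ} removed all assumptions on $E$ from the corona theorem. To our knowledge, the corresponding
question for Bourgain's theorem has remained open. We answer it in the affirmative.

\begin{theorem}\label{mr}
Let $\Omega$ be an arbitrary Denjoy domain, and let $X=H^{\infty}(\Omega)$.
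\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item
Let $Y$ be a Banach space of cotype $q<\infty$, and let $q<r<\infty$ or $r=q=2$. Then (\ref{M}) holds for every finite rank operator
$T:X\to Y$, where $C$ depends only on $q$, $r$ and the cotype constant of $Y$.
\item
The space $X^*$ has cotype 2 and satisfies (\ref{GT}), both with absolute constants.
\end{enumerate}
\end{theorem}

By approximation, (i) extends to all bounded operators if $Y$ has the bounded approximation property.
In particular, every operator from $H^{\infty}(\Omega)$ to $L^p$, $1\le p\le 2$, is 2-summing.

Since the constants do not depend on $\Omega$, the theorem also applies to the algebras $R(K)$ of roadrunner sets and
strings of beads.

\begin{corollary}\label{cor}
Let $K=\overline{\D}\setminus\bigcup_kD_k$, where the $D_k$ are open discs centered on $\R$ whose closures are pairwise disjoint
and lie in $\D$. Then both conclusions of Theorem \ref{mr} hold for $X=R(K)$.
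\end{corollary}

Let us outline the argument. By symmetry, it suffices to study the functions in $H^{\infty}(\D)$ that are real outside a set
$E\subset\T$. The main step is to truncate such a function, keeping it analytic and real outside $E$, with an error which is
small with respect to an arbitrary weight $w$. On the disc this is done by majorizing $w^{1/2}$ by a function that
dominates its own conjugate; see \cite{K,GK}. Such majorants come from the iteration known as the Rubio de Francia algorithm \cite{R}.
We use instead the solution $v$ of the equation
$$v=w-\kappa\chi_E|Hv|,$$
where $H$ is the conjugation operator and $\kappa>0$ is small. The function $v$ may change sign, but its mean is non-negative.
Therefore $\varphi=w+\chi_E|Hv|$ has essentially the same mass as $w$.

Next, an identity of Cotlar's type gives $L^p(\varphi)$ estimates for a boundary value problem whose boundary lines are
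slightly tilted according to the sign of $Hv$. The truncation is then obtained from a nonlinear version of this problem,
and no multiplication by cut-off functions is needed. The remaining steps are functional analytic and follow the scheme of \cite{B,K}.

The reflection symmetry of $\Omega$ is essential for our proof, and we claim nothing about general plane domains.
We also do not know whether $H^{\infty}(\Omega)$ is isomorphic to $H^{\infty}(\D)$ for every Denjoy domain.

Section 2 collects the preliminaries. Section 3 is devoted to the weight $\varphi$ and the linear estimates, and Section 4 to the
truncation. These are applied to summing operators in Section 5. The proofs of Theorem \ref{mr} and Corollary \ref{cor}
are completed in Section 6.

\section{Summing operators and the space $X_E$}
Integrals are taken over the unit circle $\T$ with respect to normalized Lebesgue measure, and functions from the Hardy spaces
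$H^p$ are identified with their boundary values. For real $v\in L^2$, the conjugate function $Hv$ is determined by
$v+iHv\in H^2$ and $\int Hv=0$.

If $G$ is analytic in $\D$ and $|\im G|\le 1$, then $|e^G|\le 2\re e^G$. Thus, by the mean value property,
\begin{equation}\label{exp}
|\im G|\le 1\ \text{ in }\D\quad\Longrightarrow\quad e^G\in H^1.
\end{equation}

For a finite family of bounded functions, put
$$[f_j]_p=\Big\|\Big(\sum_j|f_j|^p\Big)^{1/p}\Big\|_{\infty}.$$

\begin{definition}
Let $X$ be a real or complex linear space of bounded functions, and let $T:X\to Y$ be linear. Denote by $\pi_p(T)$
the least constant such that for all finite families in $X$,
$$\Big(\sum_j\|Tf_j\|^p\Big)^{1/p}\le \pi_p(T)[f_j]_p.$$
\end{definition}

For complex spaces, and for real spaces of real functions, this is the usual $p$-summing norm. In all cases, $\pi_p(T)$ does not
increase with $p$, and it is finite if $T$ is bounded and of finite rank.

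Recall that $Y$ has cotype $q$ if $(\sum\|y_j\|^q)^{1/q}\le C\,\Ex\|\sum\varepsilon_jy_j\|$, where $\Ex$ is the average
over all signs $\varepsilon_j=\pm1$. We need the following theorem of B. Maurey; see \cite[Chapter 11]{DJT}.

\begin{theorem}\label{mau}
Let $Y$, $q$ and $r$ be as in Theorem \ref{mr}. Then every bounded operator $S$ from a real $L^{\infty}$ space to $Y$ satisfies
$\pi_r(S)\le C\|S\|$, where $C$ depends only on $q$, $r$ and the cotype constant of $Y$.
\end{theorem}

Separating real and imaginary parts, we see that the same holds for real-linear operators on the complex space $L^{\infty}(\T)$.

\begin{definition}
Given a measurable set $E\subset\T$, let $X_E^p$ be the real linear space of all $f\in H^p$ such that $\im f=0$ a.e. on
$\T\setminus E$. We write $X_E=X_E^{\infty}$.
\end{definition}

After a M\"obius transformation, every Denjoy domain has the form $\Omega=\widehat{\mathbb C}\setminus E$ with $E\subset\T$.
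As in \cite{GJ}, put $f^{\sim}(z)=\overline{f(1/\bar z)}$, and call $f\in H^{\infty}(\Omega)$ symmetric if $f^{\sim}=f$.

\begin{lemma}\label{sym}
Restriction to $\D$ identifies the symmetric functions in $H^{\infty}(\Omega)$ with $X_E$ and preserves the quantities $[f_j]_p$.
Every finite family in $H^{\infty}(\Omega)$ can be written as $f_j=f_j'+if_j''$, where $f_j',f_j''$ are symmetric and
$[f_j']_p,[f_j'']_p\le [f_j]_p$.
\end{lemma}

\begin{proof}
A symmetric function is real on $\T\setminus E$. Conversely, if $f\in X_E$, then $\im f$ is the Poisson integral of a bounded
function vanishing on the open set $\T\setminus E$. Hence $f$ extends to $\Omega$ by reflection. The quantities $[f_j]_p$ are
preserved because $|f(1/\bar z)|=|f(z)|$ for symmetric $f$, and $\sum|f_j|^p$ is bounded and subharmonic.
For the last claim, take $f_j'=(f_j+f_j^{\sim})/2$ and $f_j''=(f_j-f_j^{\sim})/(2i)$.
\end{proof}

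\section{Weighted estimates}
In Sections 3--5, $E\subset\T$ is an arbitrary measurable set, and $m$ is a fixed integer from the sequence $6,10,14,\dots$.
Choose $\beta=\beta(m)>0$ so small that
\begin{equation}\label{beta}
2m\beta\le 1\quad\text{and}\quad \beta\|H\|_{L^{2m}\to L^{2m}}<1,
\end{equation}
and put $\kappa=\beta/4$. In these sections $C$ denotes constants depending only on $m$. By a weight we mean a non-negative
function $w\in L^{\infty}(\T)$.

\begin{lemma}\label{wl}
For every weight $w$, there is a real function $v\in L^2$ such that
\begin{equation}\label{eq}
v=w-\kappa\chi_E|Hv|\quad\text{and}\quad \int v\ge 0.
\end{equation}
\end{lemma}

\begin{proof}
The map $v\mapsto w-\kappa\chi_E|Hv|$ is a strict contraction of real $L^2$. Let $v$ be its fixed point. Write $Hv=\sigma|Hv|$,
where $\sigma$ takes the values $\pm1$, and put
$$\theta=\chi_E\arctan(\kappa\sigma),\qquad \Psi=\exp\big(-i(\theta+iH\theta)\big),\qquad V=v+iHv.$$
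Since $2|\theta|\le1$, we have $\Psi\in H^2$ by (\ref{exp}). Hence $\Psi V\in H^1$. On $\T$,
$$\re(\Psi V)=e^{H\theta}\cos\theta\,\big(v+\kappa\chi_E\sigma Hv\big)=e^{H\theta}w\cos\theta\ge0.$$
Integrating this, we get
$$0\le \re\big(\Psi(0)V(0)\big)=\cos\Big(\int\theta\Big)\int v,$$
and the cosine is positive.
\end{proof}

For the rest of this section fix $w$, and keep the notation $v,\sigma,V$ from the proof. Define
$$\mu=\chi_E|Hv|\quad\text{and}\quad \varphi=w+\mu.$$
Then $\varphi\in L^2$. By (\ref{eq}), $\kappa\int\mu\le\int w$, and so
\begin{equation}\label{mass}
\int\varphi\le C\int w.
\end{equation}

All our weighted estimates come from the next lemma.

\begin{lemma}\label{key}
Let $p\le m$ be a positive integer with $p\equiv2\pmod 4$. Let $W\in X_E^{2m}$ with $\re W(0)=0$. Suppose that $B\subset E$ is
a measurable set such that a.e. on $E\setminus B$,
\begin{equation}\label{tilt}
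\im W=-\sigma t\re W,\quad\text{where}\quad \tfrac34\beta\le t\le 2\beta
\end{equation}
($t$ may depend on the point). Then
$$\int|W|^p\varphi\le C\int_B|W|^p\varphi.$$
\end{lemma}

\begin{proof}
Let $\Phi=W^p$. Then $\Phi\in H^2$, and $\Phi\ge0$ on $\T\setminus E$. Also, $\Phi(0)\le0$, because $W(0)$ is purely imaginary and
$p\equiv2\pmod4$. By (\ref{eq}), $V(0)\ge 0$. Therefore,
\begin{equation}\label{cot}
\int\big(v\re\Phi-Hv\,\im\Phi\big)=\re\int V\Phi=V(0)\Phi(0)\le0.
\end{equation}
Since $v=w-\kappa\mu$ and $\im\Phi$ vanishes outside $E$, the integrand on the left equals
$$J=w\re\Phi+\mu\big(-\sigma\im\Phi-\kappa\re\Phi\big).$$

On $\T\setminus E$ we have $J=\varphi|\Phi|$. On $E\setminus B$, condition (\ref{tilt}) gives $\Phi=|\Phi|e^{-i\sigma\alpha}$ with
$\alpha=p\arctan t$. Since $\frac23t\le\arctan t\le t$ for $0\le t\le1$, we have
$$\beta\le\alpha\le 2m\beta\le1.$$
Hence $\cos\alpha\ge1/2$ and $\sin\alpha\ge\beta/2=2\kappa$, which yields $J\ge\kappa\varphi|\Phi|$ on $E\setminus B$.
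Finally, $J\ge-2\varphi|\Phi|$ on $B$. Thus (\ref{cot}) implies
$$\kappa\int_{\T\setminus B}|\Phi|\varphi\le2\int_B|\Phi|\varphi,$$
and the lemma follows.
\end{proof}

\begin{remark}
For $p=2$, the equality in (\ref{cot}) is Cotlar's identity integrated against $v$. That a function dominating its conjugate is a
good weight for $H$ goes back to M. Cotlar and C. Sadosky \cite{CS}. The short derivation of this fact from Cotlar's identity,
which we adapt here, is given by A. Lerner in \cite[Remark 5.2]{L}. In our situation $|Hv|$ is not dominated by $v$,
and it is the tilt (\ref{tilt}) that gives the term containing $Hv$ the right sign.
\end{remark}

For a complex function $h$ on $\T$, denote
$$\ell(h)=\im h+\beta\sigma\re h.$$
Note that $\ell$ is real-linear and $|\ell(h)|\le2|h|$.

\begin{lemma}\label{lin}
Let $p$ be as in Lemma \ref{key}. For every $W\in X_E^{2m}$ with $\re W(0)=0$,
$$\int|W|^p\varphi\le C\int_E|\ell(W)|^p\varphi.$$
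\end{lemma}

\begin{proof}
Let $B=E\cap\{\beta|\re W|\le4|\ell(W)|\}$. Since $\im W=\ell(W)-\beta\sigma\re W$, we have $|W|\le C|\ell(W)|$ on $B$, while
on $E\setminus B$ condition (\ref{tilt}) holds with $\frac34\beta\le t\le\frac54\beta$. It remains to apply Lemma \ref{key}.
\end{proof}

\begin{lemma}\label{proj}
There is a real-linear map $P:L^{\infty}(\T)\to X_E^{2m}$, depending on $w$, such that $Ph=h$ for $h\in X_E$, and for all $h\in L^{\infty}(\T)$,
$$\int|Ph|^mw\le C\|h\|_{\infty}^m\int w.$$
\end{lemma}

\begin{proof}
Let $c=\int\re h$. By (\ref{beta}), the equation
$$y=\chi_E\big(\ell(h-c)+\beta\sigma Hy\big)$$
has a unique real solution $y\in L^{2m}$. Put $W=-Hy+iy$ and $Ph=c+W$. Then $W\in X_E^{2m}$, $\re W(0)=0$, and
$\ell(W)=\ell(h-c)$ on $E$. The required estimate follows from Lemma \ref{lin} with $p=m$ and (\ref{mass}).

If $h\in X_E$, then $\re h-c=-H(\im h)$. Hence $y=\im h$ solves the equation, and $Ph=h$.
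\end{proof}

\section{Analytic truncation in $X_E$}
\begin{theorem}\label{tr}
Let $p<m$ be a positive integer with $p\equiv2\pmod4$. For every weight $w$ there is a non-negative function $\widetilde w$ with
$\int\widetilde w\le C\int w$ and with the following property. For every $f\in X_E$ one can find $g\in X_E$ such that
\begin{equation}\label{tre}
\|g\|_{\infty}\le C\quad\text{and}\quad\int|f-g|^pw\le C\int|f|^m\widetilde w.
\end{equation}
\end{theorem}

\begin{proof}
Let $\sigma,\varphi$ and $\ell$ be associated with $w$ as in Section 3. Assume first that $\re f(0)=0$. In this case we prove
(\ref{tre}) with $\varphi$ in place of $\widetilde w$.

Denote $\tau(s)=\max(-\beta,\min(s,\beta))$ and
$$b=\ell(f)\chi_{\{|f|\le\beta/8\}}.$$
Then $|b|\le\beta/4$ and $|b|\le2|f|$. The map $y\mapsto\chi_E\tau(b+\beta\sigma Hy)$ is a strict contraction of real $L^2$.
Let $y$ be its fixed point, and put $u=-Hy$ and $F=u+iy$. Thus $F\in X_E^2$, $\re F(0)=0$, and
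\begin{equation}\label{rh}
y=\tau(b-\beta\sigma u)\quad\text{on }E.
\end{equation}

We have $|\im F|\le\beta$ in $\D$. By (\ref{beta}) and (\ref{exp}), $e^{\pm F}\in H^{2m}$. Therefore
$$W=\sinh F$$
belongs to $X_E^{2m}$, and $\re W(0)=0$. Since $|W|^2=\sinh^2u+\sin^2y$, we have $|F|\le2|W|$. In particular, $F\in X_E^{2m}$.

Let us show that
\begin{equation}\label{Fm}
\int|F|^m\varphi\le C\int|f|^m\varphi.
\end{equation}
Take $B=E\cap\{\beta|u|\le4|b|\}$. On $B$ we have $|u|\le1$ and $|y|\le5|b|$. Hence
\begin{equation}\label{onB}
|W|\le C|F|\le C|b|\le C|f|\quad\text{on }B.
\end{equation}
On $E\setminus B$ we can write $b-\beta\sigma u=-\beta\sigma\eta u$ with $\frac34\le\eta\le\frac54$. By (\ref{rh}),
$$y=-\sigma\beta\,{\rm sgn}(u)\min(\eta|u|,1).$$
Since $W=\sinh u\cos y+i\cosh u\sin y$, it follows that $\im W=-\sigma t\re W$, where $t=\coth|u|\tan|y|$. Now observe that
$$1\le\frac{\coth|u|}{\max(1,1/|u|)}\le\frac43,\qquad 1\le\frac{\tan|y|}{|y|}\le\frac65,$$
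and
$$\frac34\le\min(\eta|u|,1)\max(1,1/|u|)\le\frac54.$$
Multiplying these inequalities gives $\frac34\beta\le t\le2\beta$. So Lemma \ref{key} applies to $W$ with the exponent $m$.
Together with (\ref{onB}) and $|F|\le2|W|$, it proves (\ref{Fm}).

Next we compare $F$ with $f$. Put $s=b-\beta\sigma u$. By (\ref{rh}), $\ell(F)=b+\tau(s)-s$ on $E$, and therefore
$$\ell(f-F)=\ell(f)\chi_{\{|f|>\beta/8\}}+s-\tau(s)\quad\text{on }E.$$
Here $|s-\tau(s)|=(|s|-\beta)_+\le\beta(|u|-3/4)_+$. Since $p<m$, we obtain
$$|\ell(f-F)|^p\le C\big(|f|^m+|F|^m\big)\quad\text{on }E.$$
Applying Lemma \ref{lin} to $f-F$ and using (\ref{Fm}) yields
\begin{equation}\label{fF}
\int|f-F|^p\varphi\le C\int|f|^m\varphi.
\end{equation}

The function $F$ need not be bounded, but it takes its values in a strip. As in the classical computation of the analytic
capacity of linear sets \cite{Po}, we now use the hyperbolic tangent. Let $Q$ be the Taylor polynomial of order $m$ of
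${\rm artanh}$ at the origin, and let $\psi(z)=Q(\tanh z)$. Then $\psi$ is real on $\R$. In the strip $|\im z|\le\beta$ it is
bounded and analytic, and
$$|z-\psi(z)|\le C\min(|z|,|z|^m).$$
Hence $g=\psi(F)$ belongs to $X_E$, $\|g\|_{\infty}\le C$, and $|F-g|^p\le C|F|^m$. Combining this with (\ref{Fm}), (\ref{fF})
and $w\le\varphi$, we get (\ref{tre}) with $\varphi$ in place of $\widetilde w$.

For general $f$, let $c=\re f(0)$, and let $g_0$ be the function just constructed for $f-c$. Take $g=g_0+c$ if $|c|\le1$, and
$g=g_0$ otherwise. Then, by (\ref{mass}),
$$\int|f-g|^pw\le C\int|f-c|^m\varphi+C|c|^m\int w\le C\int|f|^m\varphi+C|c|^m\int w.$$
Since $|c|^m\le\int|f|^m$, the theorem holds with $\widetilde w=\varphi+\int w$.
\end{proof}

\section{Summing operators on $X_E$}
The weights are removed by a standard separation argument.

\begin{lemma}\label{sep}
Let $1<p<\infty$, let $a_1,\dots,a_n>0$, and let ${\mathcal K}$ be a non-empty closed convex subset of $L^p(\T)^n$. Suppose that
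for every weight $w$ there is $(f_j)\in{\mathcal K}$ with
$$\int\sum_ja_j|f_j|^pw\le A\int w.$$
Then there is $(f_j)\in{\mathcal K}$ with $\sum_ja_j|f_j|^p\le A$ a.e.
\end{lemma}

\begin{proof}
Let ${\mathcal U}$ be the set of all real $U\in L^1$ such that $U\ge\sum a_j|f_j|^p$ for some $(f_j)\in{\mathcal K}$. This set is convex.
It is also closed. Indeed, if $U_k\in{\mathcal U}$ and $U_k\to U$ in $L^1$, then the corresponding elements of ${\mathcal K}$ are bounded
in $L^p(\T)^n$. By reflexivity and Mazur's theorem, convex combinations of their tails converge in norm to an element of ${\mathcal K}$.
Passing to a subsequence that converges a.e., we see that $U\in{\mathcal U}$.

If the constant $A$ is not in ${\mathcal U}$, then there is a real $w\in L^{\infty}$ such that $\int Uw>A\int w$ for all $U\in{\mathcal U}$.
Since ${\mathcal U}$ is stable under adding non-negative integrable functions, $w\ge0$. This contradicts the hypothesis.
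\end{proof}

\begin{lemma}\label{free}
Let $p$ be as in Theorem \ref{tr}. Given $f_1,\dots,f_n\in X_E$ and $\lambda_1,\dots,\lambda_n>0$, there are $g_j\in X_E$ such that
$$\|g_j\|_{\infty}\le C_0\lambda_j\quad\text{and}\quad\sum_j\lambda_j^{m-p}|f_j-g_j|^p\le C[f_j]_m^m\ \text{ a.e.},$$
where $C_0$ depends only on $m$.
\end{lemma}

\begin{proof}
Fix a weight $w$. Applying Theorem \ref{tr} to $f_j/\lambda_j$, we find $g_j\in X_E$ with $\|g_j\|_{\infty}\le C_0\lambda_j$ and
$$\int\sum_j\lambda_j^{m-p}|f_j-g_j|^pw\le C\int\sum_j|f_j|^m\widetilde w\le C[f_j]_m^m\int w.$$
Now use Lemma \ref{sep} for the set of all families $(f_j-g_j)$ with $g_j\in X_E$ and $\|g_j\|_{\infty}\le C_0\lambda_j$.
\end{proof}

The next two lemmas are the analogues for $X_E$ of the interpolation inequality of Bourgain and Kislyakov \cite{B,K} and of the
extension property in the Mityagin-Pe\l czy\'nski theorem \cite{Pe}.

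\begin{lemma}\label{int}
Let $p$ be as in Theorem \ref{tr}. For every bounded real-linear operator $T:X_E\to Y$,
$$\pi_m(T)\le C\,\pi_p(T)^{p/m}\|T\|^{1-p/m}.$$
\end{lemma}

\begin{proof}
Let $[f_j]_m\le1$. We may assume that $Tf_j\ne0$ for all $j$. Apply Lemma \ref{free} with $\lambda_j=\|Tf_j\|/(2C_0\|T\|)$.
Then $\|Tg_j\|\le\|Tf_j\|/2$, and hence $\|Tf_j\|\le2\|T(f_j-g_j)\|$. Therefore,
$$\sum_j\|Tf_j\|^m\le C\|T\|^{m-p}\sum_j\lambda_j^{m-p}\|T(f_j-g_j)\|^p\le C\|T\|^{m-p}\pi_p(T)^p,$$
as required.
\end{proof}

\begin{lemma}\label{ext}
Let $Y$ be a finite-dimensional real normed space. Every bounded real-linear operator $T:X_E\to Y$ has a real-linear extension
$\widetilde T:L^{\infty}(\T)\to Y$ with $\|\widetilde T\|\le C\pi_m(T)$.
\end{lemma}

\begin{proof}
All tensor products here are over $\R$. The space of bounded operators from $L^{\infty}(\T)$ to $Y$ is dual to the projective
tensor product $L^{\infty}(\T)\otimes Y^*$. By the Hahn-Banach theorem, it suffices to show that $|\langle T,\xi\rangle|\le C\pi_m(T)$
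whenever $\xi\in X_E\otimes Y^*$ can be written as
$$\xi=\sum_{j=1}^na_jh_j\otimes y_j^*,$$
where $a_j>0$, $\sum a_j\le1$, $\|h_j\|_{\infty}\le1$ and $\|y_j^*\|\le1$.

Let ${\mathcal K}$ be the set of all $(f_j)\in(X_E^m)^n$ such that $\sum a_jf_j\otimes y_j^*=\xi$. It is closed and convex.
Given a weight $w$, take $P$ from Lemma \ref{proj}. Since $(P\otimes I)\xi=\xi$, the family $(Ph_j)$ lies in ${\mathcal K}$, and
$$\int\sum_ja_j|Ph_j|^mw\le C\int w.$$
By Lemma \ref{sep}, there is $(f_j)\in{\mathcal K}$ with $\sum a_j|f_j|^m\le C$ a.e. In particular, $f_j\in X_E$. Thus,
$$|\langle T,\xi\rangle|\le\sum_ja_j\|Tf_j\|\le\Big(\sum_ja_j\|Tf_j\|^m\Big)^{1/m}\le C\pi_m(T),$$
which completes the proof.
\end{proof}

\section{Proof of Theorem \ref{mr}}
The cotype of the dual will follow from one more consequence of Lemma \ref{free}.

\begin{lemma}\label{lift}
Let $f_1,\dots,f_n\in X_E$. There are functions $G_{\varepsilon}\in X_E$, $\varepsilon\in\{-1,1\}^n$, such that
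$$\|G_{\varepsilon}\|_{\infty}\le C[f_j]_2\quad\text{and}\quad f_j=\Ex\,\varepsilon_jG_{\varepsilon}\quad(j=1,\dots,n),$$
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Assume that $[f_j]_2\le1$, and put $S_{\varepsilon}=\sum\varepsilon_jf_j$. By Khintchine's inequality, $\Ex|S_{\varepsilon}|^6\le C$ a.e.
Apply Lemma \ref{free} with $p=2$ and $m=6$ to the family $(S_{\varepsilon})$, taking all $\lambda_{\varepsilon}$ equal to a large
absolute constant $\lambda$. We obtain $g_{\varepsilon}\in X_E$ such that
$$\|g_{\varepsilon}\|_{\infty}\le C_0\lambda\quad\text{and}\quad\Ex|S_{\varepsilon}-g_{\varepsilon}|^2\le C\lambda^{-4}\le\tfrac14\ \text{ a.e.}$$
The functions
$$f_j^{(1)}=f_j-\Ex\,\varepsilon_jg_{\varepsilon}=\Ex\,\varepsilon_j(S_{\varepsilon}-g_{\varepsilon})$$
belong to $X_E$, and $[f_j^{(1)}]_2\le1/2$ by Bessel's inequality. Repeating the construction for $(f_j^{(1)})$, and so on, and summing
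the resulting geometric series, we get $G_{\varepsilon}$ with $\|G_{\varepsilon}\|_{\infty}\le2C_0\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mr}]
We may assume that $\Omega=\widehat{\mathbb C}\setminus E$ with $E\subset\T$.

Let us prove (i). Denote by $T_0$ the restriction of $T$ to the symmetric functions, regarded as a real-linear operator on $X_E$.
By Lemma \ref{sym}, $\pi_r(T)\le2\pi_r(T_0)$. Let $p\ge r$ be the least integer with $p\equiv2\pmod4$, and let $m=p+4$.
Extend $T_0$, as an operator into its finite-dimensional range, by Lemma \ref{ext}. Then Theorem \ref{mau} and Lemma \ref{int} give
$$\pi_r(T_0)\le C\|\widetilde T_0\|\le C\pi_m(T_0)\le C\pi_p(T_0)^{p/m}\|T_0\|^{1-p/m}.$$
Since $\pi_p(T_0)\le\pi_r(T_0)<\infty$, it follows that $\pi_r(T_0)\le C\|T_0\|\le C\|T\|$.

We pass to (ii). By Lemma \ref{sym}, the conclusion of Lemma \ref{lift} holds with $X=H^{\infty}(\Omega)$ in place of $X_E$.
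Hence, for all $f_j\in X$ and $x_j^*\in X^*$,
\begin{equation}\label{co}
\Big|\sum_jx_j^*(f_j)\Big|=\Big|\Ex\Big(\sum_j\varepsilon_jx_j^*\Big)(G_{\varepsilon})\Big|
\le C[f_j]_2\,\Ex\Big\|\sum_j\varepsilon_jx_j^*\Big\|.
\end{equation}
Taking the supremum over all families with $\sum\|f_j\|_{\infty}^2\le1$ shows that $X^*$ has cotype 2.

Inequality (\ref{GT}) follows from (i) by the usual duality (cf. \cite[Chapter 6]{P2}). Let $x_1^*,\dots,x_N^*\in X^*$. We need to show that
$$\sum_j\|ux_j^*\|\le C\|u\|\sup_{|a_j|\le1}\Big\|\sum_ja_jx_j^*\Big\|,$$
and we may assume that $u$ takes its values in $\ell^2_N$. The supremum is the norm of the operator $T:X\to\ell^1_N$ given by
$Tf=(x_j^*(f))_j$. Since $\ell^1_N$ has cotype 2 uniformly in $N$, part (i) yields $\pi_2(T^{**})=\pi_2(T)\le C\|T\|$.
Define $A:\ell^1_N\to(\ell^2_N)^*$ by sending the $j$-th basis vector to a unit functional norming $ux_j^*$.
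By Grothendieck's theorem for $\ell^1$, we have $\pi_2(A)\le C$. Using trace duality for the 2-summing norm (see \cite{DJT}), we obtain
$$\sum_j\|ux_j^*\|={\rm tr}(AT^{**}u^*)\le\pi_2(A)\pi_2(T^{**})\|u\|\le C\|T\|\|u\|.$$
This finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $n\ge2$, let $\Omega_n$ be the disc $\{|z|<1+1/n\}$ with the closed discs $\overline{D_{k,n}}$, $k\le n$, removed. Here $D_{k,n}$
is concentric with $D_k$, and its radius is $1-1/n$ times that of $D_k$. Then $K\subset\Omega_n$, and the sets $\overline{\Omega_n}$
decrease to $K$.

The upper half of $\Omega_n$ is a Jordan domain. Its Riemann map onto $\D$ extends by reflection to a conformal map of $\Omega_n$
onto a Denjoy domain. Hence part (i) of Theorem \ref{mr} and (\ref{co}) hold for $H^{\infty}(\Omega_n)$ uniformly in $n$.

By Runge's theorem, restriction to $K$ is a contraction from $H^{\infty}(\Omega_n)$ to $R(K)$. If $f_j$ are finitely many rational functions
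with poles off $K$, then $f_j\in H^{\infty}(\Omega_n)$ for large $n$, and $[f_j]_p$ computed on $\Omega_n$ tends to $[f_j]_p$ computed on $K$.
Since such functions are dense in $R(K)$, both (i) and (\ref{co}) pass to $R(K)$. Part (ii) is deduced from them exactly as above.
\end{proof}

\end{document}
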